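\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eps}{\epsilon}

\title{The Optimal Ratio for Minimum Vertex Cover\\ in $k$-Party One-way Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well Minimum Vertex Cover can be approximated in the $k$-party one-way communication model with messages of near-linear length. Derakhshan, Ghasemi and Rajaraman (ICALP 2025) gave a randomized $(2-2^{1-k}+\eps)$-approximate protocol with $O_{k,\eps}(n)$-bit messages for $n$-vertex graphs, and proved it optimal for $k=2$. We prove that $2-2^{1-k}$ is the optimal ratio for \emph{every} $k$: improving it by any constant requires messages of $n^{1+\Omega(1/\log\log n)}$ bits. We also sharpen the upper bound. The ratio $2-2^{1-k}$ is attained in expectation, with no additive loss, by $n$-bit messages, and it is attained up to $\eps$ by a deterministic protocol with $O(k^2n/\eps^2)$-bit messages.

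Our hard instances hide cliques of size $2^{k-1}$ in a Cayley graph, and they have to be non-bipartite. For bipartite graphs we beat $2-2^{1-k}$ for every $k\ge3$, and we achieve the ratio $2-\Omega(1/k)$ with $O(n\log k)$-bit messages. This improves the known gap below $2$ exponentially.
\end{abstract}

\section{Introduction}

In the $k$-party one-way communication model, the edge set of a graph $G$ on $n$ known vertices is split into $k$ parts, one for each party. The parties speak once each, in order, and party $k$ must announce a vertex cover of all of $G$. We ask how close this cover can be to the minimum size $\tau(G)$ when the messages have near-linear length.

Passing along the endpoints of a greedy matching gives ratio $2$. Derakhshan, Ghasemi and Rajaraman~\cite{DGR25} showed that a constant number of parties can do better. Their randomized protocol has expected ratio $2-2^{1-k}+\eps$ and sends $(k-1)!\,(\log_{1+\eps}2)^{k-1}\cdot O(n)$ bits. They proved a matching lower bound of $3/2$ for two parties. More recently, Assadi, Jiang and Xiang~\cite{AJX1,AJX2} showed that the best ratio with $n\cdot\mathrm{polylog}(n)$ bits tends to $2$ as $k$ grows, even on bipartite graphs. To our knowledge, the best ratio was not known for any $k\geq 3$, and neither was the rate at which it approaches $2$.

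\begin{question}
What is the best ratio that $k\ge 3$ parties can achieve with near-linear communication? Must the advantage over the greedy protocol decay exponentially in $k$?
\end{question}

We answer this question exactly. Throughout the paper, $\alpha_k=2-2^{1-k}$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\eps\in(0,1)$. The following hold for $k$-party one-way protocols on general graphs.
\begin{enumerate}
\item[(i)] Fix $k$ and $\eps$, and let $n\to\infty$. For every randomized protocol whose messages have at most $n^{1+\eps^2/(300k^4\ln\ln n)}$ bits, there is an input on which it outputs a vertex cover of size at most $(\alpha_k-\eps)\tau(G)$ with probability only $o(1)$.
\item[(ii)] There is a private-coin protocol with $n$-bit messages that always outputs a vertex cover, of expected size at most $\alpha_k\tau(G)$.
\item[(iii)] There is a deterministic protocol with $O(k^2n/\eps^2)$-bit messages that outputs a vertex cover of size at most $(\alpha_k+\eps)\tau(G)$.
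\end{enumerate}
\end{theorem}

Part (i) is the main contribution. It holds even if the parties share random bits and see all earlier messages. By Markov's inequality, a protocol that always outputs a cover and has expected ratio $\alpha_k-\eps$ achieves ratio $\alpha_k-\eps/2$ with probability at least $\eps/4$, so such protocols are ruled out too. Hence the optimal expected ratio is $\alpha_k$ for $n$-bit messages, and $n\cdot\mathrm{polylog}(n)$ bits do not improve it by any constant. Parts (ii) and (iii) refine the protocol of~\cite{DGR25}. The first removes the loss of $\eps$ and the dependence of the message length on $k$. The second removes the randomness.

The two-party lower bound of~\cite{DGR25} uses bipartite graphs. Our second theorem shows that from three parties on, bipartite graphs are strictly easier, and that for them the decay is not exponential.

\begin{theorem}\label{thm:bip}
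Let $k\ge3$. On bipartite graphs with a known bipartition, there is a private-coin protocol with $O(n\log k)$-bit messages that always outputs a vertex cover and has expected ratio at most
\[
2-\max\Big\{\frac1{48k},\ \frac{71}{70}\cdot2^{1-k}\Big\}<\alpha_k .
\]
\end{theorem}

We have not optimized these constants, and we do not determine the optimal ratio for bipartite graphs. As in~\cite{DGR25}, the protocols come from the minimax theorem and are not claimed to run in polynomial time.

\paragraph*{Relation to streaming algorithms.}
A single-pass streaming algorithm yields a one-way protocol for any number of parties. Assadi, Jiang and Xiang~\cite{AJX2} proved that no constant ratio below $2$ is possible in $n\cdot\mathrm{polylog}(n)$ space, even on bipartite graphs. Our lower bound gives a short alternative proof for general graphs. It needs only $O(\log(1/\eps))$ parties to reach $2-\eps$, and it also rules out some ratios that tend to $2$.

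\begin{corollary}\label{cor:stream}
Fix $a\in(0,1/2)$. No single-pass streaming algorithm with $n\cdot\mathrm{polylog}(n)$ bits of memory finds a $(2-(\ln n)^{-a})$-approximate vertex cover in general graphs with constant probability.
\end{corollary}

\subsection{Our Techniques}

Section~\ref{sec:warmup} sketches the lower bound for three parties, and Section~\ref{sec:lb} proves it for all $k$. Sections~\ref{sec:ub} and~\ref{sec:bip} give the protocols for general and bipartite graphs. The theorems are assembled in Section~\ref{sec:main}.

Our hard input has a hidden set $U$ of about $n/2$ vertices that is almost independent. Each of the first $k-1$ parties holds a sparse random sample from many \emph{blocks} of vertex pairs. One block of each party is \emph{special}, and only special blocks contain pairs inside $U$. A party does not know which of her blocks is special, so her message says almost nothing about which of its pairs are edges. The output must therefore cover nearly all special pairs, although very few of them are present.

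The new ingredient is the way the special blocks fit together. The vertices form an abelian group, and the blocks are Cayley graphs. The input of party $i$ is built from the special generators of the earlier parties, so that her special block joins the cliques formed so far in pairs. After $k-1$ doublings the cliques have size $2^{k-1}$, while $U$ has not shrunk. The output can then omit only about $|U|/2^{k-1}\approx n/2^k$ vertices, and the ratio is $(1-2^{-k})/(1/2)=\alpha_k$.

For general graphs our protocol follows the plan of~\cite{DGR25}, in which each party commits to a cover of her remaining edges, chosen by solving a zero-sum game. We make the payoff of this game a difference instead of a ratio, which removes the need to guess $\tau(G)$. A random threshold reduces its analysis to an inequality about one vertex. For bipartite graphs the parties pass on a fractional cover instead. They raise it using thresholds near $1/2$ that spread out from one party to the next.

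\subsection{Related Work}

The closest work is~\cite{DGR25}. The recursion $\alpha_k=1+\alpha_{k-1}/2$ and the use of minimax are theirs. So is the two-party lower bound, obtained by sparsely sampling a Ruzsa--Szemer\'edi graph. The split of the vertices into three groups in Lemma~\ref{lem:game} comes from their paper and from Derakhshan, Durvasula and Haghtalab~\cite{DDH23}. Our derandomization uses Maurey's sampling argument~\cite{Pisier}.

Nearly orthogonal directions in a grid were used to build Ruzsa--Szemer\'edi graphs by Fischer et al.~\cite{FLNRRS} and by Goel, Kapralov and Khanna~\cite{GKK}. We use the same idea on a torus. Revealing each party's special index only to the later parties is the approach of Kapralov~\cite{Kap13,Kap21} and of the blueprint framework~\cite{AJX1,AJX2}. Blueprints are bipartite objects, and by Theorem~\ref{thm:bip} bipartite instances cannot give the tight bound for any $k\ge3$. Growing cliques party by party also appears in the streaming lower bounds for coloring of Assadi, Sundaresan and Yazdanyar~\cite{ASY}. For vertex cover, the cliques must in addition fill an almost independent set that contains half of the graph.

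In the online model, Tang and Zhang~\cite{TZ} used blueprints to show that ratio $2$ is optimal under edge arrivals. For edges that arrive in $k$ batches, the bound they record for fractional bipartite vertex cover is $2-2^{1-k}$, due to Lee and Singla~\cite{LS}. The protocols behind Theorem~\ref{thm:bip} never lower the value of a vertex, so they improve this bound as well. Rounding a fractional bipartite cover with one shared threshold, and charging vertices outside the optimum to vertices inside it, are both used in the online algorithms of Wang and Wong~\cite{WW}.

\subsection{Preliminaries}

Party $i$ holds $G_i=(V,E_i)$, and $G=(V,E_1\cup\dots\cup E_k)$. Each party $i<k$ sends a message $M_i$, which is a string of $s$ bits. Computation is free. In our protocols, party $i$ sees only $E_i$ and $M_{i-1}$. In our lower bound, she also sees all earlier messages and a public random string, and the sets $E_i$ are pairwise disjoint.

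\paragraph*{Notation.} We write $[t]=\{1,\dots,t\}$, and $H-S$ for the graph $H$ with the vertices of $S$ deleted. A vertex set \emph{spans} a pair if it contains both of its elements. We extend $\alpha_j=2-2^{1-j}$ to all $j\ge0$, so that $\alpha_0=0$, $\alpha_1=1$ and $\alpha_j=1+\alpha_{j-1}/2$.

We use von Neumann's theorem in the following form.

\begin{proposition}[\cite{vN}]\label{prop:minimax}
Let $f$ be a real function on a product $\mathcal A\times\mathcal B$ of nonempty finite sets. Suppose that for every random $b\in\mathcal B$ there is a random $a\in\mathcal A$, independent of $b$, with $\E f(a,b)\le0$. Then there is a random $a\in\mathcal A$ with $\E f(a,b)\le0$ for every fixed $b\in\mathcal B$.
\end{proposition}

Mutual information $\I$ and Kullback--Leibler divergence $\mathrm{KL}$ are measured in bits. Besides the chain rule, we need two standard facts~\cite{CT}. If $Y_1,\dots,Y_t$ are independent given $W$, then
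\begin{equation}\label{eq:super}
\sum_{r=1}^t \I(Y_r;M\mid W)\le \I(Y_1,\dots,Y_t;M\mid W).
\end{equation}
For distributions $\mathbb P,\mathbb Q$ and an event $A$, data processing applied to the indicator of $A$ gives
\begin{equation}\label{eq:dp}
\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)\ge \mathbb P(A)\log_2\frac1{\mathbb Q(A)}-1 .
\end{equation}

\section{An Overview of the Three-Party Lower Bound}\label{sec:warmup}

We first explain informally why three parties cannot beat $7/4$ with $O(n)$ bits. The later proofs do not depend on this section.

Let $V$ be the vector space over $\mathbb F_2$ with basis $e_0$ and $e_{i,r}$ for $i\in\{1,2\}$ and $r\in[t]$. Thus $t=\Theta(\log n)$. Put $g_{i,r}=e_0+e_{i,r}$. Choose $r_1,r_2\in[t]$ at random, and define
\[
h(x)=x_0+x_{1,r_1}+x_{2,r_2},\qquad U=\{x: h(x)=0\}.
\]
Then $|U|=n/2$. Moreover, $h(g_{i,r})=0$ if $r=r_i$, and $h(g_{i,r})=1$ otherwise.

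Block $r$ of the first party consists of all pairs with difference $g_{1,r}$. Block $r$ of the second party consists of all pairs with difference $g_{2,r}$ or $g_{2,r}+g_{1,r_1}$. Each of these two parties receives every pair in her blocks with a small constant probability $p$. The third party receives the pairs that are in no block and have an endpoint outside $U$. This forces essentially all of $V\setminus U$ into the output.

\paragraph*{The optimum.} Block $r_i$ of party $i$ is special. In every other block, $h$ takes different values on the two ends of each pair, so no such pair lies inside $U$. The special blocks contribute only $O(pn)$ edges. Hence $\tau(G)\le n/2+O(pn)$.

\paragraph*{The output.} The second party's input depends on $r_1$, but the input of party $i$ is independent of $r_i$. An $O(n)$-bit message therefore carries only $O(n/t)=o(n)$ bits about her special block. So the output has to cover all but $o(n)$ of the special pairs. These pairs form a copy of $K_4$ on each coset of $\{0,\,g_{1,r_1},\,g_{2,r_2},\,g_{1,r_1}+g_{2,r_2}\}$, and $U$ is a union of such cosets. The output thus has about $n/2+(3/4)(n/2)=7n/8$ vertices, and the ratio is about $7/4$.

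\paragraph*{More blocks.} This construction has only $\Theta(\log n)$ blocks, because its directions are exactly orthogonal. Next we use nearly orthogonal directions on a torus, and we replace the kernel of $h$ by the preimage of an arc. This gives $n^{\Omega(1/\log\log n)}$ blocks.

\section{The $k$-Party Lower Bound}\label{sec:lb}

In this section we prove the following quantitative bound.

\begin{lemma}\label{lem:lb}
Let $k\ge2$ and $m$ be positive integers, let $\gamma\in(0,1/8]$, and put
\[
n=(2m)^{m+1},\qquad t=\Big\lfloor \frac1k\exp\Big(\frac{\gamma^2m}{4k^4}\Big)\Big\rfloor .
\]
Assume that $t\ge1$. There is a distribution on $n$-vertex inputs under which every protocol with $s$-bit messages outputs a vertex cover of size at most $(\alpha_k-8\gamma)\tau(G)$ with probability at most
\[
\frac{k^2\,3^k}{\gamma^2n}\Big(\frac st+1\Big).
\]
\end{lemma}

The assumption $t\ge1$ implies $m\ge2k^4/\gamma^2$. In particular $m\ge k$ and $2m\ge6e$. Since $t\le e^m$, we have
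\begin{equation}\label{eq:sizes}
\gamma m\ge1\qquad\text{and}\qquad n\ge 6^kt .
\end{equation}

\subsection{The Hard Distribution}

Let $\delta=\gamma/k^2$. Fix vectors $u_{i,r}\in\{-1,1\}^m$, for $i\in[k-1]$ and $r\in[t]$, such that
\begin{equation}\label{eq:orth}
|\langle u_{i,r},u_{i',r'}\rangle|\le\delta m\qquad\text{whenever }(i,r)\ne(i',r').
\end{equation}
Such vectors exist. Indeed, if we choose them at random, then by Hoeffding's inequality a given pair violates~\eqref{eq:orth} with probability at most $2e^{-\delta^2m/2}$. The number of pairs is less than $(kt)^2/2\le e^{\delta^2m/2}/2$.

The vertex set is the group $V=\Z_{2m}^{m+1}$. We write its elements as $x=(x_0,\bar x)$ with $\bar x\in\Z_{2m}^m$. For $a\in\Z_{2m}$, let $\|a\|$ be the distance from $a$ to $0$ on the cycle of length $2m$. Define elements of $V$ and homomorphisms $V\to\Z_{2m}$ by
\[
g_{i,r}=(m,u_{i,r}),\qquad \psi_{i,r}(x)=\langle u_{i,r},\bar x\rangle \bmod 2m.
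\]

Now let $\rho=(r_1,\dots,r_{k-1})\in[t]^{k-1}$. The objects below depend on $\rho$, although the notation does not show it. Put
\[
h(x)=x_0+\sum_{i=1}^{k-1}\psi_{i,r_i}(x),\qquad L=\lceil(1-\gamma)m\rceil,\qquad U=\big\{x: h(x)\in\{0,\dots,L-1\}\big\}.
\]
The homomorphism $h$ is onto, so it takes each value exactly $n/(2m)$ times. For $i\in[k-1]$ and $r\in[t]$, let
\[
D_{i,r}=\Big\{g_{i,r}+\sum_{j<i}a_j\,g_{j,r_j}:\ a_j\in\{-1,0,1\}\Big\},\qquad
B_{i,r}=\big\{\{x,x+d\}: x\in V,\ d\in D_{i,r}\big\}.
\]
We call $B_{i,1},\dots,B_{i,t}$ the \emph{blocks} of party $i$. They depend on $\rho$ only through $r_1,\dots,r_{i-1}$. The blocks $B_{i,r_i}$, and the pairs in them, are \emph{special}.

\begin{definition}[Hard distribution]\label{def:hard}
Choose $\rho$ uniformly at random, and let $p=\gamma/3^k$. For $i<k$, each pair in $B_{i,1}\cup\dots\cup B_{i,t}$ is placed in $E_i$ independently with probability $p$. The set $E_k$ consists of all pairs of distinct vertices that lie in no block and have an endpoint outside $U$.
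\end{definition}

The next lemma shows, among other things, that this defines a simple graph whose edges are partitioned among the parties.

\begin{lemma}\label{lem:blocks}
The following hold for every $\rho$.
\begin{enumerate}
\item[(a)] No $D_{i,r}$ contains $0$, and the blocks are pairwise disjoint.
\item[(b)] Let $d\in D_{i,r}$. If $r=r_i$ then $\|h(d)\|\le\gamma m$. If $r\ne r_i$ then $\|h(d)\|\ge(1-\gamma)m$.
\item[(c)] There are at most $3^{k-1}n/2$ special pairs. Each vertex lies in fewer than $3^{k-1}t$ pairs of the union of all blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\psi_{i,r}(g_{i,r})=m$. By~\eqref{eq:orth}, $\|\psi_{i,r}(g_{i',r'})\|\le\delta m$ for every other index $(i',r')$. Hence each $d\in D_{i,r}$ satisfies $\|\psi_{i,r}(d)\|\ge m-k\delta m>m/2$, and so $d\ne0$. Now let $d'\in D_{i',r'}$, where $i'\le i$ and $(i',r')\ne(i,r)$. The sum defining $d'$ does not use the index $(i,r)$, so $\|\psi_{i,r}(d')\|\le k\delta m<m/2$. Thus $d\ne\pm d'$, and $B_{i,r}\cap B_{i',r'}=\emptyset$.

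(b) Modulo $2m$ we have $h(g_{i,r})=m+\sum_{j}\langle u_{j,r_j},u_{i,r}\rangle$. If $r=r_i$, one term of the sum equals $m$, so $h(g_{i,r})$ is within $k\delta m$ of $0$. If $r\ne r_i$, it is within $k\delta m$ of $m$. An element $d\in D_{i,r}$ differs from $g_{i,r}$ by at most $k-2$ terms of the form $\pm g_{j,r_j}$. So $h(d)$ is within $k^2\delta m=\gamma m$ of $0$ in the first case, and within $\gamma m$ of $m$ in the second.

(c) Both claims follow from $|D_{i,r}|\le3^{i-1}$ and $\sum_{i<k}3^{i-1}<3^{k-1}/2$.
\end{proof}

\subsection{The Analysis}

We first show that the optimum is close to $n/2$.

\begin{lemma}\label{lem:opt}
With probability at least $1-2/(\gamma n)$, we have $\tau(G)\le(1/2+\gamma)n$.
\end{lemma}

\begin{proof}
If $x$ and $x+d$ both lie in $U$, then $\|h(d)\|\le L-1<(1-\gamma)m$. By Lemma~\ref{lem:blocks}(b) and the definition of $E_k$, every edge of $G$ inside $U$ is therefore special. Let $Z$ be the number of special pairs that are edges of $G$. Since $|U|=Ln/(2m)\ge(1-\gamma)n/2$, we get $\tau(G)\le(1+\gamma)n/2+Z$.

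Given $\rho$, the variable $Z$ is binomial, and its mean is at most $p\cdot3^{k-1}n/2=\gamma n/6$. By Chebyshev's inequality, $\Pr[Z>\gamma n/2]\le(\gamma n/6)/(\gamma n/3)^2\le2/(\gamma n)$.
\end{proof}

The factor $2^{-k}$ comes from the cliques in the next proof.

\begin{lemma}\label{lem:cliques}
Every independent set $J$ of $G$ with $|J|\ge(2^{-k}+2\gamma)n$ spans at least $\gamma n$ special pairs.
\end{lemma}

\begin{proof}
Suppose that $J$ contains a vertex $x\notin U$. No pair $\{x,y\}\subseteq J$ belongs to $E_k$, so each such pair lies in a block. Lemma~\ref{lem:blocks}(c) and~\eqref{eq:sizes} then give $|J|\le3^{k-1}t\le 2^{-k}n$, a contradiction. Hence $J\subseteq U$.

For $S\subseteq[k-1]$ let $q_S=\sum_{j\in S}g_{j,r_j}$, and let $Q$ be the set of all $q_S$. Take $S\ne S'$, and let $i$ be the largest element of their symmetric difference, say $i\in S$. Then $q_S-q_{S'}\in D_{i,r_i}$. This has three consequences.
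\begin{itemize}
\item The elements $q_S$ are distinct, by Lemma~\ref{lem:blocks}(a). So $|Q|=2^{k-1}$.
\item Any two vertices in a translate $x+Q$ form a special pair.
\item Every $q\in Q$ satisfies $\|h(q)\|\le\gamma m$. This follows from Lemma~\ref{lem:blocks}(b) by taking $S'=\emptyset$.
\end{itemize}

Let $n_x=|J\cap(x+Q)|$. If $n_x\ge1$, then $h(x)$ is within $\gamma m$ of the arc $\{0,\dots,L-1\}$. By~\eqref{eq:sizes}, there are at most $L+2\gamma m\le(1+2\gamma)m$ such residues. So $n_x\ge1$ for at most $(1+2\gamma)n/2$ vertices $x$.

Let $e(J)$ be the number of special pairs that $J$ spans. Each vertex lies in $x+Q$ for exactly $|Q|$ values of $x$, and each pair for at most $|Q|$ values. Since $n_x\le1+\binom{n_x}2$,
\[
|Q|\,|J|=\sum_{x\in V}n_x\le\frac{(1+2\gamma)n}2+\sum_{x\in V}\binom{n_x}2\le\frac{(1+2\gamma)n}2+|Q|\,e(J).
\]
Therefore $e(J)\ge|J|-(1+2\gamma)2^{-k}n\ge\gamma n$.
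\end{proof}

Such large independent sets exist in $G$, but a protocol with short messages cannot find them. We state this now and prove it in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:info}
Fix a deterministic protocol with $s$-bit messages, and let $J$ be the complement of its output. For $i\in[k-1]$, let $A_i$ be the event that $J$ spans at least $\gamma n/k$ pairs of $B_{i,r_i}$ and none of these pairs belongs to $E_i$. Then
\[
\Pr[A_i]\le\frac{k}{p\gamma n}\Big(\frac st+1\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
We use the distribution of Definition~\ref{def:hard}. By averaging over the random bits, we may assume that the protocol is deterministic. Suppose that $\tau(G)\le(1/2+\gamma)n$ and that the output is a vertex cover of size at most $(\alpha_k-8\gamma)\tau(G)$. Since $\alpha_k\le 2$, its size is at most
\[
(\alpha_k-8\gamma)(1/2+\gamma)n\le(1-2^{-k}-2\gamma)n.
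\]
Its complement $J$ is then an independent set to which Lemma~\ref{lem:cliques} applies. So $J$ spans at least $\gamma n/k$ pairs of some special block $B_{i,r_i}$. None of them is an edge, and hence $A_i$ occurs. By Lemmas~\ref{lem:opt} and~\ref{lem:info}, the probability of success is at most
\[
\frac2{\gamma n}+(k-1)\,\frac{k\,3^k}{\gamma^2n}\Big(\frac st+1\Big)\le\frac{k^2\,3^k}{\gamma^2n}\Big(\frac st+1\Big).\qedhere
\]
\end{proof}

\subsection{A Technical Lemma}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Let $Y_r=E_i\cap B_{i,r}$ for $r\in[t]$, let $Y=Y_{r_i}$, and let $\Pi=(M_1,\dots,M_{k-1})$. We first show that
\begin{equation}\label{eq:info}
\I(Y;\Pi\mid\rho)\le s/t .
\end{equation}
By the chain rule,
\[
\I(Y;\Pi\mid\rho)=\I(Y;M_{<i}\mid\rho)+\I(Y;M_i\mid\rho,M_{<i})+\I(Y;M_{>i}\mid\rho,M_{\le i}).
\]
Given $\rho$, the inputs $E_1,\dots,E_{k-1}$ are independent. The first term vanishes because $M_{<i}$ is a function of $E_{<i}$. The messages $M_{\le i}$ are functions of $E_{\le i}$, so $E_{>i}$ is still independent of $E_i$ given $(\rho,M_{\le i})$. The messages $M_{>i}$ are functions of $(M_{\le i},E_{>i})$, so the third term vanishes as well.

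For the middle term, put $W=(r_1,\dots,r_{i-1},M_{<i})$. The blocks of the first $i$ parties depend only on $r_1,\dots,r_{i-1}$. Hence $(r_i,\dots,r_{k-1})$ is uniform and independent of $(W,Y_1,\dots,Y_t,M_i)$. Given $W$, the sets $Y_1,\dots,Y_t$ are independent, because the blocks are disjoint and $E_i$ is sampled independently of $E_{<i}$. By~\eqref{eq:super},
\[
\I(Y;M_i\mid\rho,M_{<i})=\frac1t\sum_{r=1}^t\I(Y_r;M_i\mid W)\le\frac1t\,\I(Y_1,\dots,Y_t;M_i\mid W)\le\frac st .
\]
This proves~\eqref{eq:info}.

The input $E_k$ is determined by $\rho$. So $J$ is a function of $(\rho,\Pi)$, and $A_i$ is determined by $(\rho,\Pi,Y)$. Let $\mathbb P$ be the law of this triple. Let $\mathbb Q$ be the law obtained by keeping $(\rho,\Pi)$ and drawing a fresh $Y$ from its distribution given $\rho$. Then $\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)=\I(Y;\Pi\mid\rho)$.

Under $\mathbb Q$, conditioned on $(\rho,\Pi)$, each pair of $B_{i,r_i}$ lies in $Y$ independently with probability $p$. Thus $\mathbb Q(A_i)\le(1-p)^{\gamma n/k}\le2^{-p\gamma n/k}$. Now~\eqref{eq:dp} and~\eqref{eq:info} give $\mathbb P(A_i)\cdot p\gamma n/k\le s/t+1$.
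\end{proof}

\section{The Optimal $k$-Party Protocol}\label{sec:ub}

\subsection{A Two-Player Game}

A party chooses a cover $X$ of her edges, and an adversary chooses a set $C$ that plays the role of the optimal solution. If the later parties achieve ratio $\alpha$, they add at most $\alpha|C\setminus X|$ vertices in expectation. The next lemma is a version of the game in~\cite{DGR25} that needs no estimate of $|C|$.

\begin{lemma}\label{lem:game}
For every graph $H$ and every $\alpha\in[0,2)$, there is a random vertex cover $X$ of $H$ such that every vertex cover $C$ of $H$ satisfies
\[
\E\big[\,|X|+\alpha|C\setminus X|\,\big]\le(1+\alpha/2)|C| .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:minimax}, we may assume that $C$ is random with a known distribution. We need an independent $X$ that satisfies the inequality on average. Put $c_v=\Pr[v\in C]$ and $\beta=1-\alpha/2>0$. Let $C'$ be an independent copy of $C$. Let $\theta\in[1/2,1]$ be a further independent variable with
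\[
\Pr[\theta\ge c]=\frac{\beta}{\beta+\alpha(c-1/2)}\qquad\text{for }1/2\le c\le1.
\]
The right side is continuous, nonincreasing and equal to $1$ at $c=1/2$, so such a variable exists. Define
\[
X=\{v:c_v>\theta\}\cup\{v\in C':c_v\ge1-\theta\}.
\]
Every edge $uv$ has $c_u+c_v\ge1$. If neither value exceeds $\theta$, then both are at least $1-\theta$, and one of $u,v$ lies in $C'$. So $X$ is a vertex cover.

Let $x_v=\Pr[v\in X]$. By independence,
\[
\E\big[|X|+\alpha|C\setminus X|-(1+\alpha/2)|C|\big]=\sum_v\big(x_v(1-\alpha c_v)-\beta c_v\big).
\]
We show that every term is at most $0$, dropping the subscript $v$. If $c\le1/2$, then $x=c\Pr[\theta\ge1-c]=\beta c/(1-\alpha c)$, and the term equals $0$. If $c>1/2$, put $b=\alpha(c-1/2)\ge0$. Then $1-\alpha c=\beta-b$ and
\[
x=1-(1-c)\Pr[\theta\ge c]=\frac{\beta c+b}{\beta+b}.
\]
Hence the term equals $-\big(\beta b(2c-1)+b^2\big)/(\beta+b)\le0$.
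\end{proof}

\subsection{The Protocol}

\begin{algorithm}[ht]
\caption{The step of party $i$, starting from $S_0=\emptyset$}\label{alg:main}
Receive the set $S_{i-1}$.\\
Draw $X$ according to Lemma~\ref{lem:game}, with $H=G_i-S_{i-1}$ and $\alpha=\alpha_{k-i}$.\\
Let $S_i=S_{i-1}\cup X$. Send $S_i$ if $i<k$, and output it if $i=k$.
\end{algorithm}

\begin{lemma}\label{lem:rand}
Algorithm~\ref{alg:main} uses $n$-bit messages and outputs a vertex cover of expected size at most $\alpha_k\tau(G)$.
\end{lemma}

\begin{proof}
By induction, $S_i$ covers $E_1\cup\dots\cup E_i$. Fix a minimum vertex cover $C$ of $G$. For $y\in[0,1]^V$, define the affine function
\[
\Phi_i(y)=\sum_{v\in V}y_v+\alpha_{k-i}\sum_{v\in C}(1-y_v).
\]
We identify sets with their indicator vectors, so $\Phi_i(S)=|S|+\alpha_{k-i}|C\setminus S|$. The set $C\setminus S_{i-1}$ is a vertex cover of $G_i-S_{i-1}$, and $1+\alpha_{k-i}/2=\alpha_{k-i+1}$. Lemma~\ref{lem:game} therefore gives
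\begin{equation}\label{eq:potential}
\E[\Phi_i(S_i)\mid S_{i-1}]\le\Phi_{i-1}(S_{i-1}).
\end{equation}
Finally, $\Phi_0(\emptyset)=\alpha_k\tau(G)$ and $\Phi_k(S_k)=|S_k|$.
\end{proof}

\subsection{A Deterministic Protocol}

The potential depends on a random set only through its marginals. A short list of sets can reproduce these marginals accurately enough.

\begin{lemma}\label{lem:det}
For every $\eps\in(0,1)$, there is a deterministic $(\alpha_k+\eps)$-approximate protocol with messages of $\lceil64k^2/\eps^2\rceil\,n$ bits.
\end{lemma}

\begin{proof}
Let $\eta=\eps/(8k)$ and $K=\lceil\eta^{-2}\rceil$. Message $i$ is a list of $K$ sets, each of which covers $E_1\cup\dots\cup E_i$. Let $x^{(i)}$ be the average of their indicator vectors. The initial list consists of $K$ empty sets.

Party $i$ considers the random set $R$ obtained by picking a uniform member of the list she received and applying Algorithm~\ref{alg:main} to it. Let $y=\E R$. By~\eqref{eq:potential}, $\Phi_i(y)\le\Phi_{i-1}(x^{(i-1)})$. If $i=k$, she outputs a smallest set in the support of $R$, and its size is at most $\Phi_k(y)$.

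Suppose that $i<k$. The average $\hat y$ of $K$ independent copies of $R$ satisfies $\E\hat y=y$ and $\E\|\hat y-y\|_2^2\le\sum_vy_v/K$. So there are $K$ sets in the support of $R$ whose average $\hat y$ satisfies
\[
\sum_v(\hat y_v-y_v)+\frac1\eta\|\hat y-y\|_2^2\le\eta\sum_vy_v .
\]
This condition does not involve $C$, so she can send the first such list in a fixed order. Then $x^{(i)}=\hat y$. By the Cauchy--Schwarz inequality and $\alpha_{k-i}\le2$,
\begin{align*}
\Phi_i(\hat y)-\Phi_i(y)&\le\sum_v(\hat y_v-y_v)+2\sqrt{|C|}\,\|\hat y-y\|_2\\
&\le\sum_v(\hat y_v-y_v)+\frac1\eta\|\hat y-y\|_2^2+\eta|C|
\ \le\ \eta\Big(\sum_vy_v+|C|\Big).
\end{align*}
Since $\alpha_{k-i}\ge1$, both $\sum_vy_v$ and $|C|$ are at most $\Phi_i(y)$. Thus $\Phi_i(x^{(i)})\le(1+2\eta)\Phi_{i-1}(x^{(i-1)})$. The output has size at most $(1+2\eta)^{k-1}\alpha_k\tau(G)\le e^{\eps/4}\alpha_k\tau(G)\le(\alpha_k+\eps)\tau(G)$.
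\end{proof}

\section{A Better Protocol for Bipartite Graphs}\label{sec:bip}

\subsection{The Protocol}

The parties now maintain a level $\ell_v\in\{0,\dots,N\}$ for each vertex, such that $\ell/N$ is a fractional cover of the edges seen so far. The protocol is described by a table of numbers.

\begin{definition}
A \emph{threshold table} consists of positive numbers $z_{i,j}$, for $i\in[k-1]$ and $j\in[N]$, that are nonincreasing in $j$ and satisfy $z_{i,j}\,z_{i,N+1-j}=1$. Its \emph{potentials} are the functions on $\{0,\dots,N\}$ given by $P_k\equiv0$ and
\[
P_i(a)=\max_{a\le b\le N}\big\{(b-a)z_{i,b}+P_{i+1}(b)\big\},
\]
where $(b-a)z_{i,b}$ is read as $0$ when $b=a$.
\end{definition}

\begin{lemma}\label{lem:table}
Every threshold table gives a private-coin protocol for bipartite graphs with messages of $n\lceil\log_2(N+1)\rceil$ bits and expected ratio at most $1+P_1(0)/N$.
\end{lemma}

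\begin{proof}
All levels start at $0$. Suppose that party $i<k$ receives the level vector $\ell$. Call a level vector $\ell'\ge\ell$ \emph{feasible} if $\ell'_u+\ell'_v\ge N$ for all $uv\in E_i$. We claim that there is a random feasible $\ell'$ such that every vertex cover $C$ of $G_i$ satisfies
\begin{equation}\label{eq:bipstep}
\E\Big[\sum_{v\notin C}(\ell'_v-\ell_v)+\sum_{v\in C}\big(P_{i+1}(\ell'_v)-P_i(\ell_v)\big)\Big]\le0 .
\end{equation}

By Proposition~\ref{prop:minimax}, it suffices to handle a random $C$ with known marginals $c_v$. Let $\theta_j=1/(1+z_{i,j})$. These numbers are nondecreasing in $j$, and $\theta_j+\theta_{N+1-j}=1$. Put
\[
F(c)=|\{j\in[N]:\theta_j\le c\}|,\qquad \ell'_v=\max\{\ell_v,F(c_v)\}.
\]
Every edge $uv\in E_i$ has $c_u+c_v\ge1$. So for each $j$, either $c_u\ge\theta_j$ or $c_v\ge\theta_{N+1-j}$. Hence $F(c_u)+F(c_v)\ge N$, and $\ell'$ is feasible.

Write $a=\ell_v$ and $b=\ell'_v$. If $b>a$, then $c_v\ge\theta_b$, which means that $1-c_v\le c_vz_{i,b}$. So whether or not $b>a$, the contribution of $v$ to~\eqref{eq:bipstep} is
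\[
(1-c_v)(b-a)+c_v\big(P_{i+1}(b)-P_i(a)\big)\le c_v\big((b-a)z_{i,b}+P_{i+1}(b)-P_i(a)\big)\le0 .
\]
This proves the claim. Party $i$ draws such an $\ell'$ and sends it.

Fix a minimum vertex cover $C$ of $G$, and now let $\ell$ be the vector that party $k$ receives. Summing~\eqref{eq:bipstep} over $i<k$ gives $\E\sum_{v\notin C}\ell_v\le P_1(0)|C|$. Party $k$ picks $j\in[N]$ uniformly. She lets $X$ consist of the left vertices with $\ell_v\ge j$ and the right vertices with $\ell_v\ge N+1-j$. This set covers $E_1\cup\dots\cup E_{k-1}$, and it contains each $v$ with probability $\ell_v/N$. She outputs $X$ together with a minimum vertex cover of $G_k-X$. The size of the output is at most $|X|+|C\setminus X|=|C|+|X\setminus C|$, and $\E|X\setminus C|\le P_1(0)|C|/N$.
\end{proof}

Only the last party uses the bipartition. If it is not known in advance, the parties can also forward a spanning forest, at a cost of $O(n\log n)$ bits.

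\subsection{Choosing the Thresholds}

The quantity $P_1(0)$ is the largest total charge along a nondecreasing sequence of levels. We need every sequence to save a little compared with $N$. A sequence that skips a level saves because $z_{i,j}$ decreases in $j$. A sequence that stops at a level saves because the thresholds spread out as $i$ grows.

\begin{lemma}\label{lem:large}
For every $k\ge2$, there is a threshold table with $N=\lfloor\sqrt{8(k+1)}\rfloor$ and $P_1(0)/N\le1-1/(48k)$.
\end{lemma}

\begin{proof}
Let $\mu=\sqrt{k/6}\,/(4k^2)$. For $i\in[k]$ and $j\in[N]$, put
\[
\lambda_i=\mu(k+i),\qquad w_{i,j}=\lambda_i\,\frac{2j-N-1}N,\qquad z_{i,j}=\sqrt{1+w_{i,j}^2}-w_{i,j}.
\]
The function $\sqrt{1+w^2}-w$ is positive and decreasing, and its values at $w$ and $-w$ are reciprocal. So the rows $i<k$ form a threshold table. Since $|w_{i,j}|\le2\mu k$, we have $z_{i,j}\le1-w_{i,j}+2\mu^2k^2$.

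Let $0=a_0\le a_1\le\dots\le a_{k-1}\le N$ be levels that attain $P_1(0)$. Put $a_k=N$ and $d_i=a_i-a_{i-1}$. Adding the nonnegative term for $i=k$, we obtain
\begin{equation}\label{eq:P}
P_1(0)\le\sum_{i:\,d_i>0}d_iz_{i,a_i}\le N+2\mu^2k^2N-\frac\Delta N,\qquad\text{where}\quad \Delta=\sum_{i=1}^k\lambda_id_i(2a_i-N-1).
\end{equation}
Let $\varphi(a)=a(N-a)$. Then $d_i(2a_i-N-1)=\varphi(a_{i-1})-\varphi(a_i)+d_i(d_i-1)$. Since $\varphi(a_0)=\varphi(a_k)=0$, summation by parts gives
\[
\Delta=\mu\sum_{i=1}^{k-1}\varphi(a_i)+\sum_{i=1}^k\lambda_id_i(d_i-1)\ \ge\ \mu\Big(\sum_{i=1}^{k-1}\varphi(a_i)+2(k+1)\sum_{i=1}^k\max\{d_i-1,0\}\Big).
\]
Each $j\in[N-1]$ either equals some $a_i$ with $1\le i<k$, or lies strictly between two consecutive terms $a_{i-1}$ and $a_i$. There are exactly $\sum_i\max\{d_i-1,0\}$ levels of the second kind, and $\varphi(j)\le N^2/4\le2(k+1)$. Therefore
\[
\Delta\ge\mu\sum_{j=1}^{N-1}\varphi(j)=\mu\,\frac{N^3-N}6 .
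\]
We have $N\ge4$, and $\sqrt{6k}+\sqrt2\le\sqrt{8(k+1)}$ by the Cauchy--Schwarz inequality. So $N-1/N\ge\sqrt{8(k+1)}-5/4\ge\sqrt{6k}$. Substituting in~\eqref{eq:P},
\[
\frac{P_1(0)}N\le1+2\mu^2k^2-\mu\sqrt{k/6}=1-\frac1{48k}.\qedhere
\]
\end{proof}

For small $k$, an explicit table does better.

\begin{lemma}\label{lem:small}
For every $k\ge3$, there is a private-coin protocol for bipartite graphs with messages of at most $4n$ bits and expected ratio at most $2-\frac{71}{70}\,2^{1-k}$.
\end{lemma}

\begin{proof}
For $k=3$, take $N=4$ and the rows
\[
z_{1,\cdot}=\big(\tfrac32,\tfrac87,\tfrac78,\tfrac23\big),\qquad z_{2,\cdot}=\big(\tfrac{20}7,\tfrac{10}7,\tfrac7{10},\tfrac7{20}\big).
\]
The values of $P_2$ at $0,\dots,4$ are $\frac{20}7,\frac{10}7,\frac7{10},\frac7{20},0$. Hence
\[
P_1(0)=\max\big\{\tfrac{20}7,\tfrac{41}{14},\tfrac{209}{70},\tfrac{119}{40},\tfrac83\big\}=\tfrac{209}{70}.
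\]
Lemma~\ref{lem:table} gives ratio $1+\frac{209}{280}=2-\frac{71}{70}\cdot\frac14$ with $3n$-bit messages.

Now suppose that $k-1$ parties achieve ratio $\alpha<2$. Let a new first party draw $X$ from Lemma~\ref{lem:game} with $H=G_1$, and let the others run their protocol on $G-X$ and add $X$ to the output. For a minimum cover $C$ of $G$ we have $\tau(G-X)\le|C\setminus X|$. So the new ratio is at most $1+\alpha/2$, which halves the gap to $2$. Forwarding the union of all sets committed in this way takes $n$ further bits.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

Lemma~\ref{lem:lb} is stated for special numbers of vertices. Given a large $n$, let $m$ be the largest integer with $n'=(2m)^{m+1}\le n$. Then
\begin{equation}\label{eq:pad}
m=(1+o(1))\frac{\ln n}{\ln\ln n}\qquad\text{and}\qquad \frac n{n'}\le(2m+2)\Big(1+\frac1m\Big)^{m+1}=O(\ln n).
\end{equation}
Adding isolated vertices turns a protocol for $n$ vertices into one for $n'$ vertices, so the lemma applies with $n'$ in place of $n$.

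\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (ii) and (iii) are Lemmas~\ref{lem:rand} and~\ref{lem:det}. For part (i), apply Lemma~\ref{lem:lb} with $\gamma=\eps/8$. By~\eqref{eq:pad},
\[
\ln t=(1+o(1))\,\frac{\eps^2\ln n}{256\,k^4\ln\ln n}.
\]
If $s\le n^{1+\eps^2/(300k^4\ln\ln n)}$, then $s/(tn')\to0$. So the probability of success under the hard distribution is $o(1)$, and the same bound holds for some fixed input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Use the better of two protocols. The first is given by Lemmas~\ref{lem:table} and~\ref{lem:large}, and has $N=O(\sqrt k)$. The second is given by Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stream}]
Let $\eps=(\ln n)^{-a}$, $k=\lceil\log_2(4/\eps)\rceil$ and $\gamma=\eps/16$. Then $\alpha_k-8\gamma\ge2-\eps$. By passing on its memory state, the $k$ parties can simulate the streaming algorithm with $s=n\cdot\mathrm{polylog}(n)$. The factors $k^23^k/\gamma^2$ and $n/n'$ are polylogarithmic in $n$. On the other hand, $\ln t=(\ln n)^{1-2a-o(1)}$, so $t$ grows faster than every power of $\ln n$. By Lemma~\ref{lem:lb}, the algorithm succeeds with probability $o(1)$.
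\end{proof}

\end{document}
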